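# A gravitational wave radiometer without source cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directional limits on a stochastic gravitational wave background rely on a radiometer whose filter is optimal for one isolated source of known spectrum. I present a radiometer whose upper limits hold for every sky made of power-law sources, and prove that no valid limit is tighter when the sky is empty. For a flat-spectrum source and shot-noise-limited detectors, its loss of sensitivity vanishes in the limit of large bandwidth. I also show that the two LIGO detectors can recover any finite set of point sources, each with its own unknown spectral index, without regularization or a minimum separation.

## 1. Introduction

The LIGO-Virgo-KAGRA Collaboration has recently updated its directional search for persistent gravitational waves [1, 2]. Its point-source limits rest on the radiometer introduced by Ballmer [3]. That filter is optimal if the sky holds a single source with the assumed spectrum. In general its output is the sky convolved with an antenna lobe that has negative regions, and Ref. [3] already warned that sources can cancel.

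Maximum-likelihood deconvolution [4, 5] addresses this, but the Fisher matrix must be regularized, which introduces a bias that depends on the unknown sky [6, 7, 8]. Several fixed spectral indices were fitted jointly in Ref. [9]. The closest study of upper limits is Ref. [7]. It uses the full covariance, sets the power in all other pixels to zero, tests coverage with single injections, and recommends keeping the original radiometer. To my knowledge, none of these methods has been shown to cover the true value for every sky, or to converge to the true sky.

I obtain three results, using the fact that power cannot be negative.

1. There is an optimal upper limit that is valid for every sky, discrete or diffuse. For the Hanford-Livingston pair it is finite in every direction, and its error scales with the observation time as $T^{-1/2}$.
2. For a flat-spectrum source and a class of noise curves that includes shot noise, this error tends to that of Ref. [3] as the bandwidth grows. Asymptotically, the assumption of an isolated source can be dropped at no cost.
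3. For any finite set of sources, the non-negative maximum-likelihood map recovers all powers, positions and spectral indices with errors of order $T^{-1/2}$. Its images shrink as $T^{-1/4}$, whereas the radiometer lobe has a fixed width.

Several ingredients come from elsewhere. Positivity has served as a prior in Bayesian gravitational wave maps [10]. In radio astronomy it underlies non-negative least squares [11] and the use of a dirty image as an upper bound [12]. The optimality argument for the first result is the least-favourable-pair method of Refs. [13, 14]. The third result uses non-negative functions that vanish at the sources, as in the theory of super-resolution [15, 16, 17]. What is new is that a single rotating baseline can synthesize the required lobes, and at what cost. This is not automatic: the cross-correlation contains neither auto-power nor zero frequency, the antenna product changes sign, and the spectra are unknown.

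## 2. Search for an isolated point source

Let $d$ be the detector separation, $k=2\pi fd/c$ the dimensionless frequency and $\phi$ the sidereal phase. Angle brackets denote the average over $\phi$. The unit baseline vector is
$$b_\phi=(\sin\beta\cos\phi,\ \sin\beta\sin\phi,\ \cos\beta).$$
For detector tensors $D_1,D_2$, the Earth-fixed antenna product in the direction $n$ is
$$\Gamma(n)=\tfrac12\sum_A F_1^AF_2^A={\rm tr}(D_1D_2)-2(D_1n)\cdot(D_2n)+\tfrac12(n\cdot D_1n)(n\cdot D_2n).\tag{1}$$
I write $\Gamma_\phi$ for this pattern rotated with the Earth. An unpolarized source $x=(n,\alpha)$ with strain power spectrum $k^\alpha$ produces the cross-spectrum
$$\gamma_x(k,\phi)=k^\alpha\,\Gamma_\phi(n)\,e^{ik\,n\cdot b_\phi}.\tag{2}$$

The index $\alpha$ ranges over a compact set $\mathcal A$. A *sky* is any finite non-negative measure $\mu$ on $\mathcal X=S^2\times\mathcal A$, so the spectrum may vary with direction. Its cross-spectrum is $M\mu=\int\gamma_x\,d\mu(x)$.

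I use the standard Gaussian weak-signal likelihood [3, 4, 5] for the cross-spectrum $Y$, folded to one sidereal day [18]:
$$Y=M\mu+T^{-1/2}\xi,\qquad (U,V)={\rm Re}\int_0^\infty\langle w\,U^*V\rangle\,dk .\tag{3}$$
Here $w(k,\phi)\propto1/(P_1P_2)$ is the known noise weight, and $\xi$ is unit white noise for this scalar product. A *filter* is a function $Q$ of finite norm, and its *lobe* is $B_Q(x)=(Q,\gamma_x)$. The output $(Q,Y)$ is Gaussian with mean $\int B_Q\,d\mu$ and variance $\|Q\|^2/T$.

In terms of the dirty map $X(x)=(\gamma_x,Y)$, the estimator of Ref. [3] and its error are
$$\frac{X(x)}{\|\gamma_x\|^2},\qquad \sigma_0(x)=\frac1{\sqrt T\,\|\gamma_x\|}.\tag{4}$$
Let $\Phi$ be the normal distribution function and $\Phi(z)$ the confidence level. Adding $z\sigma_0$ to the estimator gives an upper limit for an isolated source.

This limit can fail when the source is not alone. If $(\gamma_x,\gamma_{x'})<0$, a suitable source at $x'$ reduces the mean output of a source of power $H$ at $x$ to zero. The limit then covers $H$ with probability $\Phi(z-H/\sigma_0)$, which tends to zero as $T$ grows. A single interfering source of this strength would be noticed, but the cancelling power may also be spread over all the negative regions of the lobe.

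## 3. Search on an arbitrary sky: a radiometer with a non-negative lobe

I make three assumptions.

- **(a) Spectra.** No two elements of $\mathcal A$ differ by a non-zero even integer. Any interval shorter than 2 is allowed. So is $[-3,-7/3]\cup\{0\}$, which contains the three usual models $\Omega_{\rm gw}\propto f^0,f^{2/3},f^3$.
- **(b) Geometry.** $45^\circ\le\beta<90^\circ$, and $\Gamma$ has no zero on the circle $n\cdot b=\cos\beta$ through the celestial pole. Section 3.5 verifies this for LIGO. Changing the sign of one data stream if necessary, I take $\Gamma>0$ on that circle.
- **(c) Noise.** The weight $w$ vanishes below some $k_1>0$, and $\int\langle w\rangle k^{2\max\mathcal A}dk<\infty$. On some frequency band, however narrow, $w$ is bounded below by a positive constant at all $\phi$.

Under these assumptions there is a filter $Q_1$ with
$$B_{Q_1}\ge1\ \text{ on }\mathcal X,\qquad\text{and hence}\qquad \mu(\mathcal X)\le\|Q_1\|\,\|M\mu\|\tag{5}$$
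for every sky. It is constructed in Section 3.1. In particular, no set of sources can cancel completely.

Let the target $R$ be a non-empty closed subset of $\mathcal X$. It may be one point, one direction with all its spectra, or a patch of sky.

**Result 1.** *Among skies with $\mu(R)\ge1$ there is a faintest one, $\mu_R$, which minimizes $\|M\mu\|$. Define*
$$Q_R=\frac{M\mu_R}{\|M\mu_R\|^2},\qquad \sigma_R=\frac1{\sqrt T\,\|M\mu_R\|},\qquad U=(Q_R,Y)+z\sigma_R .\tag{6}$$
*Then $\sigma_R$ is finite, and:*

*(i) $Q_R$ has the smallest norm among filters whose lobe is at least 1 on $R$ and non-negative everywhere.*

*(ii) For every sky, $U\ge\mu(R)$ with probability at least $\Phi(z)$.*

*(iii) Let $U'$ be any function of the data, linear or not, with property (ii). On an empty sky, ${\rm Prob}(U'<H)\le{\rm Prob}(U<H)$ for every $H>0$.*

*Proof.* By Eq. 5 a minimizing sequence has bounded mass, so it has a weakly convergent subsequence. The constraint survives in the limit because $R$ is closed. The norm converges because the kernel $(\gamma_x,\gamma_{x'})$ is continuous. Thus $\mu_R$ exists, and $v=M\mu_R$ is non-zero by Eq. 5.

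The constraint is convex, so $(v,M\mu)\ge\|v\|^2$ whenever $\mu(R)\ge1$. Taking $\mu=\delta_x$ with $x\in R$ gives $B_{Q_R}\ge1$ on $R$. Taking $\mu=\mu_R+\delta_x$ gives $B_{Q_R}\ge0$ everywhere. Any filter with these two properties satisfies $1\le(Q,v)\le\|Q\|\|v\|$, which proves (i).

The mean of $(Q_R,Y)$ is therefore at least $\mu(R)$, and its standard deviation is $\sigma_R$. This proves (ii).

On the sky $H\mu_R$, the event $U'<H$ has probability at most $\Phi(-z)$. That sky lies $H/\sigma_R$ standard deviations from the empty sky. By the Neyman-Pearson lemma, the event has probability at most $\Phi(H/\sigma_R-z)$ on the empty sky. This equals ${\rm Prob}(U<H)$. ∎

For a single point, (i) shows that Eq. 6 reduces to Eq. 4 exactly when the original lobe is nowhere negative.

### 3.1 Integration over frequency and sidereal time

The frequency integral shapes the response in the lag $s=n\cdot b_\phi$ and in $\alpha$. The sidereal average then turns that response into a lobe. For a smooth real function $p(\phi,s,\alpha)$ define
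$$B[p](n,\alpha)=\langle\Gamma_\phi(n)\,p(\phi,n\cdot b_\phi,\alpha)\rangle .\tag{7}$$

By compactness, $\mathcal A$ has a neighbourhood $\mathcal A^+$ that is a finite union of closed intervals and still satisfies (a). Put $\mathcal X^+=S^2\times\mathcal A^+$. Let $\mathcal B$ be the space of lobes of the filters $Q=q^*/w$, where $q$ is bounded and supported in the band of assumption (c).

**Lemma 1.** *Every $B[p]$ is a limit in $C^2(\mathcal X^+)$ of elements of $\mathcal B$.*

*Proof.* I first show that the functions $k^\alpha\cos ks$ and $k^\alpha\sin ks$, with $k$ in the band, span a dense subspace of $C^2([-1,1]\times\mathcal A^+)$. By the Hahn-Banach theorem it suffices to show that a distribution $\nu$ supported on this set vanishes if it annihilates all of them.

The function $E(u,\omega)=\nu(e^{ius+\omega\alpha})$ is entire. By hypothesis $E(\pm e^\omega,\omega)=0$ on a real interval of $\omega$, and hence for all complex $\omega$. Choosing $\omega=\ln k+i\pi j$ with the appropriate sign gives
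$$E(k,\ln k+i\pi j)=0\qquad\text{for all }k>0\text{ and all integers }j.\tag{8}$$

Fix $k$, and integrate $k^\alpha e^{iks}\nu$ over $s$ to obtain a distribution in $\alpha$. Eq. 8 says that its periodic extension, with period 2, has no non-zero Fourier coefficient. By (a) the translates in this extension have disjoint supports, so the distribution itself is zero. Thus the Fourier transform of $\nu$ in $s$ vanishes for $k>0$. It is entire in $k$, so $\nu=0$.

Now approximate $p$ by a finite sum of products $a_j(\phi)p_j(s,\alpha)$, using a partition of unity in $\phi$. Approximate each $p_j$ with finitely many frequencies, and replace each frequency by an average over a short interval in the band. The outcome has the form ${\rm Re}\int q(k,\phi)k^\alpha e^{iks}dk$ with $q$ bounded. It is close to $p$ in $C^2$, uniformly in $\phi$. Inserting it in Eq. 7 gives the lobe of $q^*/w$. ∎

The sign changes of $\Gamma$ can be avoided by selecting lags. Let $J$ be the set of $s$ for which $\Gamma>0$ on the whole circle $n\cdot b=s$. It does not depend on time, because the pattern and the baseline rotate together. It is open, and it contains $\pm\cos\beta$ by (b), since $\Gamma$ is even.

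Every direction passes through one of these two lags during the day. Indeed, at colatitude $\vartheta\le90^\circ$ the lag sweeps the interval $[\cos(\vartheta+\beta),\cos(\vartheta-\beta)]$, which contains $\cos\beta$ because $\vartheta\le2\beta$. The southern hemisphere follows from $n\to-n$.

Fix a smooth function $\psi(s)\ge0$ that is supported in $J$ and positive at $\pm\cos\beta$. Then
$$\Gamma_\phi(n)\,\psi(n\cdot b_\phi)\ge0,\tag{9}$$
and for each $n$ the inequality is strict on an open set of $\phi$. Hence $B[\psi]$ has a positive minimum. Approximating it by Lemma 1 and rescaling gives the filter $Q_1$ of Eq. 5.

### 3.2 Numerical aspects

The estimator is a weighted average of the dirty map,
$$(Q_R,Y)=\|M\mu_R\|^{-2}\int X\,d\mu_R .$$
For $R=\{x\}$ the weights follow from minimizing $\|\gamma_x+M\nu\|$ over $\nu\ge0$. This non-negative least squares problem involves only the Fisher matrix $(\gamma_x,\gamma_{x'})$.

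An approximate solution can be certified. Let $1_R$ be the indicator function of $R$. If a trial filter has $B_Q\ge1_R-\delta$ with $\delta\ge0$, then $Q+\delta Q_1$ gives a valid limit. For any trial sky with $\mu(R)\ge1$, Result 1 then yields
$$\|M\mu\|^{-1}\le\sqrt T\,\sigma_R\le\|Q+\delta Q_1\| .\tag{10}$$

### 3.3 Comparison to the isolated-source case

Eq. 10 with $\mu=\delta_x$ shows that $\sigma_{\{x\}}\ge\sigma_0(x)$. To find the size of this loss, consider a fixed low-frequency cutoff and a growing bandwidth $K$:
$$w=W(k/K)\ \text{ for }k\ge k_1,\qquad w=0\ \text{ otherwise}.\tag{11}$$
Let $W$ be continuous and non-increasing, with $\int_0^\infty W=1$ and $W(\kappa)\ge{\rm const}\,(1+\kappa)^{-2l}$ for some integer $l$. Assume also that
$$h(u)=\int_0^\infty W(\kappa)\cos(\kappa u)\,d\kappa\ \ge0 .\tag{12}$$
Shot-noise-limited detectors with cavity pole $f_c$ satisfy these conditions. For them $K=2\pi f_cd/c$, $W\propto(1+\kappa^2)^{-2}$ and $h=(1+|u|)e^{-|u|}$. Eq. 12 does not by itself make the original lobe non-negative, because of the cutoff and the sign changes of $\Gamma$.

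**Result 2.** *Let $\mathcal A$ satisfy (a) and consist of $0$ together with indices $\alpha\le-1$. For every direction $n_0$, the flat-spectrum source $x_0=(n_0,0)$ has*
$$\lim_{K\to\infty}\frac{\sigma_{\{x_0\}}}{\sigma_0(x_0)}=1 .\tag{13}$$

Write $\Gamma_0(\phi)=\Gamma_\phi(n_0)$. Since $\|\gamma_{x_0}\|^2=K\langle\Gamma_0^2\rangle(1+o(1))$, the original filter has a norm of order $K^{-1/2}$. Negative regions of depth $o(K^{-1/2})$ can therefore be filled with $Q_1$ at negligible cost. The difficulty is that the lobe has caustics whose depth can be of order $K^{-1/2}$ exactly. The proof removes them with a weak, slowly decaying tail in the lag.

*Proof.* **Step 1: choice of times.** Let
$$\rho=|n-n_0|,\qquad t_\phi=(n-n_0)\cdot b_\phi,\qquad m_\phi=b_\phi\times\partial_\phi b_\phi/\sin\beta .$$
The vectors $b_\phi$, $\partial_\phi b_\phi/\sin\beta$ and $m_\phi$ are orthonormal. For $n\ne n_0$, the function $t$ therefore has a double zero at $\phi$ only when $n$ is the mirror point
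$$n^*_\phi=n_0-2(n_0\cdot m_\phi)\,m_\phi .$$

The product $(n_0\cdot m_\phi)\,\Gamma_0(\phi)\,\Gamma_\phi(n^*_\phi)$ is a trigonometric polynomial. Its first factor is not identically zero because the $m_\phi$ span space. The other two are positive when $n_0\cdot b_\phi\in J$, because $n_0$ and $n^*_\phi$ have the same lag. So the product has finitely many zeros.

Given $0<\eta<1$, choose a continuous $\chi(\phi)\in[0,1]$ that vanishes near these zeros and satisfies $\langle\chi\Gamma_0^2\rangle\ge(1-\eta)\langle\Gamma_0^2\rangle$. Define three weights:

- $a=\chi\Gamma_0$;
- $a_-=a$ where $\Gamma_0(\phi)\Gamma_\phi(n^*_\phi)<0$, and $a_-=0$ elsewhere;
- $a_+\ge0$, continuous and not identically zero, with $n_0\cdot b_\phi\in J$ on its support.

Below, $0<\epsilon\le1/4$. Constants $C$ may depend on $\eta$, but not on $\epsilon$ or $K$. The symbol $o(\cdot)$ refers to $K\to\infty$ at fixed $\epsilon$ and $\eta$.

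**Step 2: building blocks.** For a profile $p(u)=\int_0^\infty\tilde p(\kappa)\cos(\kappa u)\,d\kappa$ and any of the three weights, put
$$Q[a,p]=\frac{a(\phi)\,\tilde p(k/K)}{K\,W(k/K)}\,e^{ikn_0\cdot b_\phi},\qquad \|Q[a,p]\|^2\le\frac{\langle a^2\rangle}K\int_0^\infty\frac{\tilde p^2}W\,d\kappa .\tag{14}$$
I use the profiles $h$ and
$$g(u)=(1+u^2)^{-1/4-\epsilon/2}.$$
For $h$ the last integral equals 1. For $g$, Parseval's theorem bounds it by $C\sum_{j\le l}\int|g^{(j)}|^2du\le C/\epsilon$. Since $W$ is monotone, $h(u)\le C/(1+|u|)\le Cg(u)$.

The lobe of $Q[a,p]$ is
$$\int_{k_1/K}^\infty\tilde p(\kappa)\,(K\kappa)^\alpha\,\langle a\,\Gamma_\phi(n)\cos(\kappa Kt_\phi)\rangle\,d\kappa .$$
The transform $\tilde g$ is a power times a modified Bessel function. It is of order $\kappa^{\epsilon-1/2}$ at zero and decays exponentially. Hence, for both profiles, the lobe is $o(K^{-1/2})$ when $\alpha\le-1$. When $\alpha=0$ it is
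$$\langle a\,\Gamma_\phi(n)\,p(Kt_\phi)\rangle+o(K^{-1/2}).\tag{15}$$
Both estimates are uniform on the sky.

I also need the following bound. If $|t_\phi|+|\partial_\phi t_\phi|\ge\tau>0$ on a set $S$ of times, then
$$\langle1_S\,g(Kt_\phi)\rangle\le C\,g(K\tau).\tag{16}$$
To see this, note that $t$ has at most two monotone arcs, so the part of $S$ where $|t|\le y\tau$ has length at most $4\pi y$. It follows that $\langle1_S|t/\tau|^{-1/2-\epsilon}\rangle\le C$. Together with $g\le1$, this gives Eq. 16.

**Step 3: size of the tail.** Define
$$I[p](y)=\int_{-\infty}^\infty p(y+v^2)\,dv=\int_0^\infty p(y+u)\,u^{-1/2}du .$$
Both $I[h]$ and $I[g]$ are bounded, and $I[h](y)\to0$ as $|y|\to\infty$. For $|y|\le L$,
$$\epsilon\,I[g](y)\ge\epsilon\int_{L+1}^\infty(2u)^{-1/2-\epsilon}u^{-1/2}du=2^{-1/2-\epsilon}(L+1)^{-\epsilon}.$$
For any fixed $L$ this exceeds $1/2$ once $\epsilon$ is small. With $\lambda=2\epsilon\sup I[h]$, there are therefore numbers $\omega_\epsilon>0$, tending to zero with $\epsilon$, such that
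$$I[h-\lambda g](y)\le\omega_\epsilon\quad\text{for all }y.\tag{17}$$

The trial filter is
$$Q=Q[a,h]-\lambda\,Q[a_-,g]+\lambda\Lambda\,Q[a_+,g],\tag{18}$$
with a constant $\Lambda$ to be fixed next. Steps 4 and 5 bound its lobe at $\alpha=0$, using Eq. 15.

**Step 4: directions near $n_0$.** There is an $r>0$, independent of $\epsilon$ and $K$, with three properties.

- For $\rho\le r$ one has $a\,\Gamma_\phi(n)\ge0$, because $|\Gamma_0|$ is bounded below on the support of $\chi$.
- For $\rho\le r$ one has $|t|+|\partial_\phi t|\ge\rho/C$ on that support. This holds because $n-n_0$ is nearly perpendicular to $n_0$ while $|n_0\cdot m_\phi|$ is bounded below, which keeps the direction of $n-n_0$ away from $\pm m_\phi$.
- On the support of $a_+$, the condition $|t_\phi|\le r$ implies $\Gamma_\phi(n)\ge1/C$, because $J$ is open.

For $\rho\le r$, the first term of Eq. 18 thus contributes a non-negative amount. The second contributes at least $-C\lambda g(K\rho)$, by Eq. 16. The third contributes at least $\lambda\Lambda g(K\rho)/C$, since $|t_\phi|\le\rho$. Fix $\Lambda$, independently of $\epsilon$ and $K$, so that the third outweighs the second. Then
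$$B_Q\ge-o(K^{-1/2})\ \text{ for }\rho\le r,\qquad B_Q(x_0)\ge(1-\eta)\langle\Gamma_0^2\rangle-o(1).\tag{19}$$

**Step 5: directions far from $n_0$.** The integrand of the third term can be negative only where $|t_\phi|>r$, and there $g(Kt_\phi)=o(K^{-1/2})$. For the other two terms I claim that
$$\liminf_{K\to\infty}\ \inf_{\rho\ge r}\ \sqrt K\,\big\langle\Gamma_\phi(n)\,[a\,h(Kt_\phi)-\lambda a_-\,g(Kt_\phi)]\big\rangle\ge-C\omega_\epsilon .\tag{20}$$
By compactness it suffices to consider sequences $K\to\infty$ and $n\to n_\infty$ with $\rho\ge r$.

By Eq. 16, a closed arc on which the limiting $t$ has no double zero contributes $o(1)$ to Eq. 20. The limiting $t$ is a non-zero trigonometric polynomial of degree one, so it has at most one double zero $\phi_*$. If it has one, then $n_\infty=n^*_{\phi_*}$. The amplitude $t_1$ of the oscillating part of $t$ then tends to a value of at least $r\sin\beta\cos\beta$.

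Let $\phi_K\to\phi_*$ be the nearby extremum of $t$, and substitute $v=\sqrt{2Kt_1}\,\sin\frac12(\phi-\phi_K)$. Then $Kt_\phi=\pm(y_K+v^2)$ with $y_K=o(K)$. A short fixed arc around $\phi_*$ contributes
$$\frac{\Gamma_{\phi_*}(n_\infty)}{\pi\sqrt{2t_1}}\,\big\{a(\phi_*)\,I[h](y_K)-\lambda\,a_-(\phi_*)\,I[g](y_K)\big\},\tag{21}$$
up to two errors. The first comes from freezing the continuous weights and the Jacobian at $\phi_*$. It can be made arbitrarily small by shortening the arc, because $I[h]$ and $I[g]$ are bounded. The second comes from extending the integral to all $v$, and is $o(1)$ because $y_K=o(K)$.

If $a(\phi_*)\Gamma_{\phi_*}(n_\infty)\ge0$, then $a_-(\phi_*)=0$ and Eq. 21 is non-negative. Otherwise $a_-(\phi_*)=a(\phi_*)$, and Eq. 21 is a bounded negative multiple of $I[h-\lambda g](y_K)$. By Eq. 17 it is then at least $-C\omega_\epsilon$. This proves Eq. 20.

**Step 6: filling the remainder.** For large $K$, the preceding steps give $B_Q\ge-C\omega_\epsilon K^{-1/2}$ on all of $\mathcal X$. So $Q'=Q+C\omega_\epsilon K^{-1/2}Q_1$ has a non-negative lobe. The norm of $Q_1=q^*/w$ stays bounded, because $q$ can be kept fixed on the band $[k_1,2k_1]$. By Eq. 14,
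$$\sqrt K\,\|Q'\|\le\langle\Gamma_0^2\rangle^{1/2}+C\sqrt\epsilon+C\omega_\epsilon .$$
Result 1(i) gives $\sqrt T\sigma_{\{x_0\}}\le\|Q'\|/B_{Q'}(x_0)$. With Eq. 19 this implies
$$\limsup_{K\to\infty}\frac{\sigma_{\{x_0\}}}{\sigma_0}\le\frac{1+C\sqrt\epsilon+C\omega_\epsilon}{1-\eta}.$$
Let $\epsilon\to0$, and then $\eta\to0$. ∎

### 3.4 Achievable resolution

Bright neighbours make the limit of Eq. 6 conservative, and in that situation one wants a map. In this section $w$ is assumed to vanish above some frequency. All $C^2$ norms are taken on $\mathcal X^+$.

**Lemma 2.** *Let $\mu$ consist of finitely many sources $x_1,\dots,x_N$. There is a constant $C_\mu$, independent of their powers, such that for every sky $\nu$ and every $G\in C^2$,*
$$\Big|\int G\,d(\nu-\mu)\Big|\le C_\mu\,\|G\|_{C^2}\,\|M(\nu-\mu)\| .\tag{22}$$
*In particular, no other sky has the same cross-spectrum as $\mu$.*

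*Proof.* Put $\Delta_j=(s-n_j\cdot b_\phi)^2+(\alpha-\alpha_j)^2$. Write $x-x_j=|x-x_j|\,(e_j,u_j)$, where $(e_j,u_j)$ is a unit vector in $\mathbb R^3\times\mathbb R$. Then
$$B\Big[\psi\prod_j\Delta_j\Big](x)=\prod_j|x-x_j|^2\ \Big\langle\Gamma_\phi(n)\,\psi(n\cdot b_\phi)\prod_j\big[(e_j\cdot b_\phi)^2+u_j^2\big]\Big\rangle .\tag{23}$$
Each bracket vanishes at no more than two values of $\phi$, so the average is positive by Eq. 9. It is continuous in $n$ and in the unit vectors, so it has a positive minimum. Hence Eq. 23 is at least a positive multiple of $D(x)^2$, where $D(x)=\min_j|x-x_j|$.

Call the list of values and gradients of a function at $x_1,\dots,x_N$ its *jet*. I claim that $\mathcal B$ realizes every jet. Take
$$p=\psi\prod_{j\ge2}\Delta_j\,\big[c_0+(e\cdot b_\phi)(s-n_1\cdot b_\phi)+c_1(\alpha-\alpha_1)\big].$$
Then $B[p]$ and its gradient vanish at $x_2,\dots,x_N$. Let $V(\phi)$ be $\Gamma_\phi\psi\prod_{j\ge2}\Delta_j$ evaluated at $x_1$. It is non-negative, and positive on an open set.

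The first term of $p$ sets the value at $x_1$ to $c_0\langle V\rangle$. The second adds the tangential part of $\langle Vb_\phi b_\phi^T\rangle e$ to the angular gradient, and this matrix is positive definite. The third adds $c_1\langle V\rangle$ to the $\alpha$-derivative. So the value and gradient at $x_1$ can be chosen freely, and likewise at each other source. By Lemma 1 the jets of $\mathcal B$ form a dense subspace of a finite-dimensional space, which proves the claim.

Choose a filter for each element of a basis of jets. This assigns to every $G$, linearly, a filter $Q_G$ whose lobe $B_G$ has the same jet as $G$. Both $\|Q_G\|$ and $\|B_G\|_{C^2}$ are bounded by a constant times the size of that jet. By Taylor's theorem, any function $G_0$ with zero jet obeys
$$|G_0(x)|\le C\,\|G_0\|_{C^2}\,D(x)^2 .\tag{24}$$

Now approximate Eq. 23 in $C^2$ by an element of $\mathcal B$, and remove its small jet in this way. Applying Eq. 24 to the error and rescaling gives a filter $Q_0$ whose lobe satisfies $B_0\ge D^2$ and $B_0(x_j)=0$.

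Eq. 24 also gives $|G-B_G|\le C\|G\|_{C^2}B_0$, and both sides vanish on the support of $\mu$. Since $\nu\ge0$,
$$\Big|\int G\,d(\nu-\mu)\Big|\le\big|(Q_G,M(\nu-\mu))\big|+C\|G\|_{C^2}\,(Q_0,M(\nu-\mu)).$$
The Cauchy-Schwarz inequality yields Eq. 22. ∎

Let $\hat\mu$ maximize the log-likelihood per unit time,
$$\mathcal L(\nu)=\int X\,d\nu-\tfrac12\|M\nu\|^2,\tag{25}$$
over all skies. This involves no pixel size, penalty or assumed number of sources. A maximizer exists because Eq. 5 bounds the mass of any sky with $\mathcal L\ge0$, and $\mathcal L$ is weakly continuous.

The noise field $Z(x)=(\gamma_x,\xi)$ has a smooth covariance, and its distribution does not depend on $T$. All its derivatives have bounded variance, so by Sobolev embedding $\|Z\|_{C^2}$ has a finite mean square.

**Result 3.** *Let the true sky be $\mu+\mu'$, where $\mu$ is a finite set of sources and $\mu'$ is any sky. For every $T$, almost surely, and for all $G\in C^2$,*
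$$\Big|\int G\,d(\hat\mu-\mu)\Big|\le2C_\mu^2\,\|G\|_{C^2}\Big(\frac{\|Z\|_{C^2}}{\sqrt T}+C\mu'(\mathcal X)\Big),\tag{26}$$
*where $C$ depends only on the detectors and on $\mathcal A^+$.*

*Proof.* Write $X=B_{M\mu}+Z'$ with $Z'=T^{-1/2}Z+B_{M\mu'}$. The last factor of Eq. 26 bounds $\|Z'\|_{C^2}$. The inequality $\mathcal L(\hat\mu)\ge\mathcal L(\mu)$ reads
$$\tfrac12\|M(\hat\mu-\mu)\|^2\le\int Z'\,d(\hat\mu-\mu).$$
Lemma 2 with $G=Z'$ gives $\|M(\hat\mu-\mu)\|\le2C_\mu\|Z'\|_{C^2}$. A second application of the lemma gives Eq. 26. ∎

Suppose now that $\mu'=0$. Take $G$ to be a smooth window around one source, multiplied by 1 or by a coordinate. Eq. 26 shows that the recovered power, centroid and mean spectral index have errors of order $T^{-1/2}$. Multiplying the window by $|x-x_j|^2$ shows that the root-mean-square width of the image is at most of order $T^{-1/4}$. Any two distinct sources are therefore eventually separated, even inside one radiometer lobe.

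Neither exponent can be improved. The rate $T^{-1/2}$ already applies to an isolated source. Splitting a source into equal halves, displaced by $\pm r$ along a great circle, changes $M\mu$ by $O(r^2)$. No test can detect that change if $r=o(T^{-1/4})$.

The map also has error bars. Let $\zeta$ be the $\Phi(z)$ quantile of $\|Z\|_{C^2}$. The set of skies
$$\big\{\nu:\ \|X-B_{M\nu}\|_{C^2}\le\zeta/\sqrt T\big\}\tag{27}$$
contains the true sky with probability $\Phi(z)$, whatever that sky is. If it contains a finite set of sources $\mu$, apply Lemma 2 to any other member $\nu$ with $G=B_{M(\nu-\mu)}$. This gives $\|M(\nu-\mu)\|\le2C_\mu\zeta/\sqrt T$, so the whole set shrinks at the rate of Eq. 26.

### 3.5 Results for the LIGO detector pair

It remains to verify assumption (b). The Earth-fixed geometry is [19]:

| | vertex ($10^6$ m) | arm $\hat X$ | arm $\hat Y$ |
|---|---|---|---|
| Hanford | (−2.1614, −3.8347, 4.6004) | (−0.2239, 0.7998, 0.5569) | (−0.9140, 0.0261, −0.4049) |
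| Livingston | (−0.0743, −5.4963, 3.2243) | (−0.9546, −0.1416, −0.2622) | (0.2977, −0.4879, −0.8205) |

The baseline is $b=(-0.6953,0.5535,0.4584)$, so $\beta=62.7^\circ$. Complete it to an orthonormal frame with $(0.6953,0.3566,0.6240)$ and $(0.1819,0.7526,-0.6329)$. Each detector tensor is $\frac12(\hat X\hat X^T-\hat Y\hat Y^T)$. In this frame, $D_H$ and $-D_L$ lie within 0.004, in Frobenius norm, of $D_+$ and $D_-$ respectively, where
$$D_\pm=\begin{pmatrix}0.256&0.408&\pm0.063\\0.408&-0.271&\pm0.099\\ \pm0.063&\pm0.099&0.015\end{pmatrix}.$$

Insert $D_\pm$ in Eq. 1, and take a unit vector $n$ with first component 0.458 and second component $y$. The third component drops out, leaving
$$0.3712+0.0381y-0.4500y^2-0.0955y^3+0.0605y^4,\qquad|y|\le0.889 .\tag{28}$$
The even part decreases with $y^2$ and exceeds 0.052. The odd part is smaller than 0.034 in magnitude. So Eq. 28 exceeds 0.018.

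Two errors remain. Eq. 1 is the scalar product of the transverse-traceless projections of two tensors whose norms are below 0.71. Restoring the true tensors therefore changes it by less than 0.006. It is also a quartic bounded by $1/2$, so by Bernstein's inequality its angular derivative is at most 2. Rounding $\cos\beta$ to 0.458 thus changes it by no more than 0.001.

Hence $-\Gamma>0.01$ on the whole circle, and (b) holds. Results 1 and 3 also hold for every network that contains this pair, since further baselines only enlarge the set of filters.

## 4. Conclusion

Matching the filter to the faintest sky that contains the target gives a radiometer whose upper limits cannot be invalidated by other sources. These limits are optimal on an empty sky, and under the conditions of Section 3.3 they reach the sensitivity of the single-source radiometer. Positivity also removes the convolution with the antenna lobe for any finite set of sources, without prior knowledge of their number or of their individual spectral indices.

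The results assume the likelihood of Eq. 3, unpolarized sources and mixtures of power laws. They do not cover spectral lines. Result 2 is asymptotic: a 400 Hz cavity pole corresponds to $K\approx25$, and real noise rises at low frequency. I have not evaluated the loss for a measured noise curve, for which Eq. 10 provides two-sided bounds. The constant $C_\mu$ is not explicit and may be large for close sources or a narrow band. For a diffuse sky, the upper limit and the confidence set remain valid, but I have not shown that the map converges.
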